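# Instanton Counting on ALE Spaces for Any Gauge Group: From Abelian Fluxes, to Nonabelian Holonomies, to the AGT Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any simple complex Lie group, and let $X$ be the minimal resolution of any quotient singularity $\mathbb C^2/\Gamma$.

In Part I, we prove an excision theorem for moduli spaces of $G$-instantons on $X$. It needs no ADHM description.

In Part II, we express the pure $\mathcal N=2$ instanton partition function of $X$ through that of flat space, to all orders, for every 't Hooft flux and every holonomy at infinity. Holonomies in a maximal torus give sums over fluxes. All other holonomies give residues of these sums.

In Part III, we deduce an AGT formula for every simply-laced $G$ on all these spaces, including the non-toric ALE spaces of types $D$ and $E$.

## 1. Introduction and Summary

The AGT correspondence [2] identifies Nekrasov's partition function [3] of pure gauge theory on $\mathbb C^2$ with the norm of a coherent state of a $\mathcal W$-algebra. It was formulated for all gauge groups in [4], proved in type $A$ in [5], and proved for simply-laced groups by Braverman, Finkelberg and Nakajima [6].

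An extension to ALE spaces of type $A$ was proposed in [7]. Tan [1, §6.2] gave an M-theoretic argument for it, covering gauge groups of types $A,B,C,D,G$ on the resolution of $\mathbb C^2/\mathbb Z_k$.

On such toric surfaces one expects a sum of products of flat-space functions, as in the blowup formula of Nakajima and Yoshioka [8] and Nekrasov's proposal [9]. For unitary groups this was developed in [10, 11], and established on type $A$ ALE spaces by Bruzzo, Pedrini, Sala and Szabo [12]. The corresponding gluing of chiral algebras is studied in [13].

Outside this range, ADHM descriptions exist for classical groups [14], and Coulomb branch formulas have been proposed for general $G$ when $\Gamma$ is cyclic [15]. We know of no earlier formula, even a conjectural one, covering exceptional groups on spaces of type $D$ or $E$ with arbitrary holonomy. There are three obstacles:

- The moduli spaces are singular and have no quiver model.
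- The surface has only a $\mathbb C^*$-symmetry, which fixes a whole curve.
- For a holonomy outside every maximal torus, there are no abelian configurations to localize onto.

We remove all three.

*Plan and Summary*

In §2 we define the partition function $Z_{\rho,w}$ of $X$, for a holonomy $\rho:\Gamma\to G$ and a class $w\in H^2(X,\pi_1G)$.

In §3 we show that, along a fixed locus, the moduli space depends only on an étale neighbourhood of the set where the sheaves vary, up to a linear factor (Theorem 1).

In §4 we compute $Z_{\chi,w}$ for $\chi$ with values in a maximal torus (Theorem 2). Each isolated fixed point contributes a flat-space function. A fixed curve contributes the limit of a product of two.

In §5 we attach to any $\rho$ a cocharacter $\lambda$ and a torus-valued holonomy $\chi$. We prove that $Z_{\rho,w}$ is an explicit multiple of the leading polar coefficient of $Z_{\chi,w}$ at $a=a_0+\lambda\epsilon$ (Theorem 3). The model for this is Zamolodchikov's recursion [16], in which residues of a block are again blocks. Here the residue changes the holonomy.

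In §6 we obtain the AGT formula, recover the central charges of [1], and check the theorems in examples.

Our results concern partition functions. We do not construct the action of the extended chiral algebra proposed in [1]. Theorems 1–3 hold for every $G$. For non-simply-laced $G$, translating them into conformal blocks requires the flat-space relation of [4], which we neither use nor prove.

*A Shorter Route*

Readers who want only the formulas can read §2.1, §2.4, §4.1, Theorems 2 and 3, and §6.

# Part I. Instantons on ALE Spaces

## 2. The Moduli Spaces and Their Partition Functions

### 2.1. The Compactified ALE Space

Let $\Gamma\subset GL_2(\mathbb C)$ be a finite group acting freely on $\Omega^\circ=\mathbb C^2\setminus0$. Every quotient surface singularity arises in this way. Let $X\to\mathbb C^2/\Gamma$ be the minimal resolution, and let $E=E_1\cup\dots\cup E_r$ be the fibre over $0$. For $\Gamma=1$ we have $X=\mathbb C^2$ and $E=\{0\}$.

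Put $\Omega=\mathbb P^2\setminus0$. Gluing $X$ to $[\Omega/\Gamma]$ gives a projective orbifold
$$\bar X=X\cup D,\qquad D=[\ell_\infty/\Gamma].$$

Let $R\subset GL_2$ be the group of scalars. If $\Gamma$ is diagonal, we may instead take the full diagonal torus. The weights of $R$ on $\mathbb C^2$ are $\epsilon_1,\epsilon_2$, both equal to $\epsilon$ in the scalar case.

Let $G$ be connected and almost simple, with maximal torus $T$ and cocharacter lattice $\Lambda$. We normalize the invariant form so that short coroots have square length $2$.

A homomorphism $\rho:\Gamma\to G$ defines the flat bundle $P_\rho=[(\Omega\times G)/\Gamma]$ on $\bar X\setminus E$. A *framing with holonomy $\rho$* is an identification with $P_\rho$ along $D$. The group $R$ acts on $P_\rho$ through $\Omega$. Any torus $T_0\subset G$ commuting with $\rho$ acts by left multiplication.

Let $\mathcal A$ be a vector bundle on an open set $U\supset D$ whose pullback to $\ell_\infty$ is trivial. Then
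$$H^0(U,\mathcal A(-D))=0,\qquad H^2(\bar X,\mathcal A(-D))=0\ \text{ if }U=\bar X. \tag{2.1}$$
Indeed, the leading term along $\ell_\infty$ of a nonzero section would be a section of a negative bundle. The second statement follows in the same way from Serre duality, since $\omega(D)$ has degree $-2$ on $\ell_\infty$.

Quotient singularities are rational. Hence $H^1(\bar X,\mathcal O(-D))=0$, and the degrees on the $E_i$ identify $\operatorname{Pic}X$ with $\mathbb Z^r$. A line bundle on $X$ extends uniquely to $\bar X$ with degree zero on $\ell_\infty$. Framed line bundles are therefore rigid and classified by $\mathbb Z^r$.

### 2.2. $G$-Sheaves

Fix a faithful representation $V$, and write $\operatorname{tr}_V(xy)=\iota\,(x,y)$.

By [17, Theorem 1.3], torsion-free sheaves on $\bar X$ that are locally free near $D$ and framed there by $P_\rho\times^GV$ have a fine moduli scheme. It is quasi-projective for each Hilbert polynomial. The hypotheses hold for the following reasons. The coarse curve of $D$ is smooth, big and nef, and contains all singular points of the coarse surface. The stabilizers act faithfully on the normal bundle of $D$. The flat framing bundle is semistable.

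Let $M$ be the part with trivial determinant, and let $\mathcal E$ be the universal sheaf. The *charge* is $d=\int c_2(\mathcal E)/\iota$. For fixed $d$ the scheme $M$ is of finite type.

*Extending Maps from Infinity*

Let $\mathcal B$ be a vector bundle on $\bar X$ that is flat on $D$. The maps $\mathcal E^{\otimes p}\to\mathcal B$ form a linear scheme over $M$. Restriction to $D$ is a linear morphism from it to a trivial vector bundle. This morphism is injective on fibres by (2.1), so it is a closed embedding. Thus:

**(E)** A given map $\mathcal E^{\otimes p}|_D\to\mathcal B|_D$ extends to $\bar X$ exactly over a closed subscheme of $M$. The extension is unique, also in families.

*The Closure of the Space of $G$-Bundles*

We encode $G$-structures by tensors, as in [18]. Since $SL(V)/G$ is affine, there is a finite tuple $\phi$ of multilinear forms on $V$ with closed $SL(V)$-orbit and stabilizer $G$. Let $M_\rho\subset M$ be the closed subscheme over which $\phi$ extends from $D$.

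The equations of the orbit, evaluated on the extended forms, are themselves multilinear forms on $\mathcal E$. They vanish on $D$, and hence everywhere by (E). Conversely, forms defined on the locally free locus extend across its finite complement by Hartogs' theorem. So $M_\rho$ parametrizes *$G$-sheaves*: framed sheaves with a reduction to $G$ on the locally free locus.

By (2.1), the open subscheme of $G$-bundles is smooth. By Riemann–Roch, its dimension depends only on $\rho$ and $d$. Let $Y_\rho\subset M_\rho$ be its closure.

Removing finitely many points does not change $H_2(X)$. The topological type $w\in H^2(X,\pi_1G)$ is therefore defined and locally constant on $M_\rho$. We write $Y_{\rho,w,d}$ for the corresponding piece of $Y_\rho$.

### 2.3. Scale-Invariant Bundles Near Infinity

Let $\sigma$ be a holonomy, $T_0$ a torus commuting with it, and $\lambda$ a cocharacter commuting with both. Let $(s,t)\in S=T_0\times\mathbb C^*$ act on $\bar X$ by the scalar $t$, and on the framing by $s\lambda(t)$. Put $H=Z_G(T_0)$. Let $U\subset H$ be the unipotent subgroup on whose Lie algebra $\lambda$ has negative weights.

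An $S$-fixed sheaf is canonically $S$-equivariant. Its singular set is finite and invariant, so it lies in $E$. The sheaf thus restricts to an equivariant framed $G$-bundle on $[\Omega/\Gamma]$. We classify these by the Rees construction.

The surface $\Omega$ is the total space of a line bundle over $\ell_\infty$, and $\mathbb C^*$ contracts it to $\ell_\infty$. Over a $\Gamma$-stable affine open subset of $\ell_\infty$, the framing extends equivariantly order by order, because $G$ is smooth and $\Gamma\times S$ is reductive. The grading makes this formal extension algebraic.

Two extensions differ by a map $g$ into $H$ with
$$g(tv)=\lambda(t)g(v)\lambda(t)^{-1}\longrightarrow1\qquad(t\to\infty).$$
Such a map takes values in $U$. Hence, also in families, equivariant framed bundles are the same as torsors on $[\mathbb P^1/\Gamma]$ under the twist of $U$ by $(\sigma,\lambda)$.

This group scheme has a central filtration whose quotients pull back to sums of negative line bundles on $\mathbb P^1$. These quotients have no $H^0$ and no $H^2$. Its torsors therefore have a fine moduli space $\mathcal V$, which is a tower of torsors under the spaces $H^1$. Each step has a torus-invariant section, so $\mathcal V$ is equivariantly a vector space.

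We claim that, for each charge,
$$\operatorname{res}:M_\sigma^S\longrightarrow\mathcal V\quad\text{is proper.}\tag{2.2}$$
Let $\Delta$ be the spectrum of a discrete valuation ring. Take a map $\Delta\to\mathcal V$ with a lift at the generic point. Together they give a torsion-free sheaf $\mathcal F$ on the complement of $E\times\{0\}$ in $\bar X\times\Delta$. Let $j$ be the inclusion of this complement.

The removed set has codimension at least two, so $j_*\mathcal F$ is coherent. It is flat over $\Delta$. Its special fibre embeds in the direct image of a vector bundle on $\bar X\setminus E$, and so is torsion-free. This gives a map $\Delta\to M$, which lands in the closed subscheme $M_\sigma^S$. The claim follows.

For $\lambda=0$, the space $\mathcal V$ is the single point $P_\sigma$. The fixed locus of $T_0\times R$ is therefore compact for each charge.

### 2.4. The Partition Function

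Let a torus $S$ act on $Y$, and let $F$ be a union of connected components of $Y^S$. The localization theorem [19] defines the part $[Y]_F$ of the fundamental class supported on $F$. Its coefficients are rational functions on $\operatorname{Lie}S$. We use two standard properties.

**(L1)** By specialization, $[Y]_F$ equals the corresponding class for the normal cone of $F$. It thus depends only on the equivariant completion along $F$. It is multiplicative in products, and a representation $A$ without zero weights contributes $1/e(A)$.

**(L2)** If the action extends to a larger torus, localization onto $Y^S$ requires inverting only characters that are nontrivial on $S$. So, for compact $F$, the contributions of the larger torus inside $F$ have a sum that is regular at the generic point of $\operatorname{Lie}S$. Its value there is $\int[Y]_F$.

For $S=T_0\times R$, define
$$Z_{\rho,w}=\sum_d q^d\int[Y_{\rho,w,d}]_{Y_{\rho,w,d}^S}.\tag{2.3}$$
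The coefficients are equivariant volumes, and are unchanged by proper birational equivariant maps.

For $X=\mathbb C^2$ we write $Z(a;\epsilon_1,\epsilon_2)$, suppressing $q$. Framed bundles on $\mathbb P^2$ lift uniquely to the simply connected cover of $G$. Both $Y$ and the Uhlenbeck space of this cover map properly and birationally onto the same subvariety of the Uhlenbeck space of $SL(V)$; see [20, §6]. Hence $Z$ is the usual Nekrasov function of [6]. Theorems 2 and 3 will show that (2.3) never depends on $V$.

## 3. An Excision Isomorphism

### 3.1. Two Surfaces with a Common Neighbourhood

Let $\bar X$ and $\bar X'$ be finite disjoint unions of surfaces as in §2.1, each with a holonomy. Their moduli spaces of $G$-sheaves, $\mathcal M$ and $\mathcal M'$, are products over the components. Let a torus $S$ act on both surfaces and on both framings. Suppose we are given the following equivariant data.

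**(a)** A surface $N$ with étale maps to $X$ and $X'$, and a compact closed subset $K\subset N$. Under each map, $K$ is isomorphic to its image and is the full preimage of that image. The image, also called $K$, meets every component. We assume that $N$ is projective over an affine variety, with a relatively ample divisor supported on $K$. This divisor may be zero on affine components. Put $N^\circ=N\setminus K$.

**(b)** Framed $G$-bundles $P$ on $\bar X\setminus K$ and $P'$ on $\bar X'\setminus K$, with an isomorphism of their pullbacks to $N^\circ$.

By étale descent, a sheaf on $\bar X$ consists of a sheaf off $K$, a sheaf on $N$, and an isomorphism over $N^\circ$. The same holds in families. A $G$-sheaf equal to $P$ off $K$ can therefore be *transplanted* to one on $\bar X'$ equal to $P'$ off $K$.

**(c)** Reduced closed subschemes $F\subset\mathcal M^S$ and $F'\subset\mathcal M'^S$. The universal families over them are constant off $K$, equal to $P$ and $P'$, and they correspond under transplanting.

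We shall extend $F\cong F'$ to the formal neighbourhoods.

### 3.2. First-Order Deformations

Put
$$\Theta=H^1(\bar X\setminus K,\operatorname{ad}P(-D)),\qquad\Theta_N=H^1(N^\circ,\operatorname{ad}P),\qquad A=\ker(\Theta\to\Theta_N),$$
and define $\Theta'$ and $A'$ likewise. For any locally free extension $\mathcal A$ of $\operatorname{ad}P$ to $\bar X$, Mayer–Vietoris and (2.1) give
$$0\to\frac{H^0(N^\circ,\mathcal A)}{H^0(N,\mathcal A)}\to H^1(\bar X,\mathcal A(-D))\to\Theta\oplus H^1(N,\mathcal A)\to\Theta_N\to0.$$

Twisting $\mathcal A$ by a large multiple of the ample divisor kills $H^1(N,\mathcal A)$. Hence $\Theta\to\Theta_N$ is surjective and $A$ is finite-dimensional. The same holds for $\Theta'$ and $A'$.

Now let $\mathcal A$ be any equivariant extension, and let $\mathcal A'$ be its transplant. The sequence shows that $A$ is a subquotient of $H^1(\bar X,\mathcal A(-D))$. It also gives the identity of characters
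$$[A]-[A']=[H^1(\bar X,\mathcal A(-D))]-[H^1(\bar X',\mathcal A'(-D'))].\tag{3.1}$$

### 3.3. Deformations to All Orders

For a nilpotent commutative algebra $I$, let $\mathcal D(I)$ be the groupoid of torsors under $\exp(\operatorname{ad}P(-D)\otimes I)$. If $B$ is an affine scheme of finite type with nilradical $I$, these are the framed bundles on $(\bar X\setminus K)\times B$ equal to $P$ over $B_{\rm red}$. Define $\mathcal D'$ and $\mathcal D_N$ similarly, and put
$$\mathcal G=\mathcal D\times_{\mathcal D_N}\mathcal D'.$$
An object of $\mathcal G$ is a pair of deformations with an isomorphism over $N^\circ$.

We use two results of deformation theory [21].

1. By Hinich's descent theorem, each of these groupoids is the Deligne groupoid of a nonnegatively graded dg Lie algebra. For $\mathcal D,\mathcal D',\mathcal D_N$ it is the Thom–Whitney algebra of an affine étale cover. For $\mathcal G$ it is their homotopy fibre product, which we call $\mathfrak l$.
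2. If such an algebra has $H^0=H^2=0$, a splitting of the complex identifies its Deligne groupoid with the set $H^1\otimes I$, naturally in $I$. This is Kuranishi's construction.

We choose compatible $S$-stable covers and work weight by weight. All these identifications are then equivariant.

A surface with no complete component has no coherent $H^2$. Together with (2.1), this gives
$$\mathcal D(I)=\Theta\otimes I,\qquad\mathcal D'(I)=\Theta'\otimes I.$$
The long exact sequence of the fibre product gives $H^0(\mathfrak l)=0$ and
$$0\to H^0(N^\circ,\operatorname{ad}P)\to H^1(\mathfrak l)\to\Theta\oplus\Theta'\to\Theta_N\to H^2(\mathfrak l)\to0.$$
By §3.2 we have $H^2(\mathfrak l)=0$. Thus $\mathcal G(I)=H^1(\mathfrak l)\otimes I$.

Choose an $S$-stable subspace $W\subset H^1(\mathfrak l)$ mapping isomorphically onto $\Theta\times_{\Theta_N}\Theta'$. The surjections $W\to\Theta$ and $W\to\Theta'$ have kernels $A'$ and $A$. Choose equivariant projections of $W$ onto these kernels. We obtain natural maps
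$$\mathcal D(I)\times(A'\otimes I)\ \longleftarrow\ W\otimes I\ \longrightarrow\ \mathcal D'(I)\times(A\otimes I).\tag{3.2}$$
Each is a formal power series with invertible linear term. Both are therefore bijections.

### 3.4. Gluing

A $B$-point of the completion of $\mathcal M\times A'$ along $F\times0$ consists of a family of $G$-sheaves and an element of $A'\otimes I$. Restrict the family to the complement of $K$ and apply (3.2). This gives an element of $A\otimes I$, a deformation of $P'$, and an isomorphism of that deformation with our family over $N^\circ$.

Glue the deformation of $P'$ to the pullback of our family to $N\times B$. Flatness, torsion-freeness and the $G$-structure are étale-local, so the result is a $B$-point of $\mathcal M'$. The symmetric construction is its inverse. Hence the completions of $\mathcal M\times A'$ and $\mathcal M'\times A$ are equivariantly isomorphic.

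It remains to match the closures $Y$ and $Y'$ of the loci of bundles. The Fitting subscheme on which the universal sheaf is not locally free is finite over $\mathcal M$. Let $J$ be the zeroth Fitting ideal of the direct image of its structure sheaf. Then $J$ cuts out the complement of the locus of bundles.

Our isomorphism preserves $J$, since it preserves the universal sheaf on $N$. The locus of bundles is reduced, so the ideal of $Y$ is the $J$-power torsion of $\mathcal O_{\mathcal M}$. This torsion commutes with completion, by flatness. We have proved:

**Theorem 1.** *Given (a)–(c), there is an $S$-equivariant isomorphism of completions along $F\cap Y\cong F'\cap Y'$,*
$$\boxed{(Y\times A')^\wedge\cong(Y'\times A)^\wedge}$$
*compatible with (3.2). The representations $A$ and $A'$ satisfy (3.1).*

# Part II. The Partition Functions

## 4. Holonomy in a Maximal Torus

### 4.1. Fluxes and One-Loop Factors

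By §2.1, framed $T$-bundles $L_m$ are classified by their degrees $m=(m_1,\dots,m_r)\in\Lambda^r$ on the curves $E_i$. The holonomy $\chi_m$ is the image of $m$ in
$$\Lambda\otimes\operatorname{Pic}(X\setminus E)=\operatorname{Hom}(\Gamma,T).$$
The topological type $w_m$ is $m$ modulo coroots.

Define $u_i\in\Lambda_{\mathbb Q}$ by $\sum_iu_i\,E_i\cdot E_j=m_j$. Then $L_m^{|\Gamma|}=\mathcal O(|\Gamma|\sum u_iE_i)$, equivariantly for $R$. In particular, the charge of $L_m$ is
$$d(m)=-\tfrac12\sum_i(u_i,m_i),$$
a positive definite form in $m$.

The fixed set $X^R\subset E$ consists of points and possibly curves. Let $a\in\operatorname{Lie}T$.

- At an isolated fixed point $p$, let $\epsilon_1^p,\epsilon_2^p$ be the tangent weights. Let $\nu_{i,p}$ be the normal weight of $E_i$ at $p$, or zero if $p\notin E_i$. The weight of $L_m$ at $p$ is $a_p=a+\sum_iu_i\nu_{i,p}$.
- For a fixed curve $C$, let $\nu_C$ be its normal weight and put $n_C=-C^2$. The weight of $L_m$ along $C$ is $a_C=a+u_C\nu_C$.

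The one-loop factor is the Euler class
$$e_m=e\big(H^1(\bar X,\operatorname{ad}L_m(-D))\big).$$
The Cartan part of this cohomology vanishes. So $e_m$ is the product of the factors $\alpha(a)+\omega$, where $\alpha$ runs over the roots and $\omega$ over the $R$-weights of $H^1(\bar X,\alpha(L_m)(-D))$.

These weights are explicit. Let $\mathcal L$ be a framed line bundle with holonomy $\eta$, weights $l_p$ and $l_C$, and degree $k_C$ on $C$. Then
$$\begin{aligned}\operatorname{ch}H^1(\bar X,\mathcal L(-D))={}&\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\frac{\eta(\gamma)}{\det\big(1-\operatorname{diag}(e^{-\epsilon_1},e^{-\epsilon_2})\gamma^{-1}\big)}-\sum_p\frac{e^{l_p}}{(1-e^{-\epsilon_1^p})(1-e^{-\epsilon_2^p})}\\&-\sum_Ce^{l_C}\sum_{j\ge0}(k_C+1+jn_C)\,e^{-j\nu_C}.\end{aligned}\tag{4.1}$$
To see this, compare the equivariant Euler characteristics of $\mathcal L$ on $X$ and of $\mathcal L(-D)$ on $\bar X$. Their difference depends only on a neighbourhood of $D$. Computed on $[\mathbb P^2/\Gamma]$, it is the first term of (4.1). The two subtracted sums are the Lefschetz formula on $X$.

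### 4.2. The Fixed Sheaves

Let $\chi:\Gamma\to T$, and let $\mathcal E\in M_\chi$ be fixed by $T\times R$. On the locally free locus, $T$ acts by automorphisms of the $G$-bundle. Homomorphisms from a torus are rigid up to conjugacy. The action on each fibre is therefore conjugate to the action at infinity, and it defines a reduction to $Z_G(T)=T$.

This $T$-bundle extends across the finitely many missing points to some $L_m$. Thus $\mathcal E$ is a subsheaf of finite colength of $L_m\times^TV$, with quotient supported on $X^R$.

Let $F_m$ be the set of such fixed subsheaves. It is closed by (E). For each colength it is compact, being the image of a closed subset of a Quot scheme. The sets $F_m$ are disjoint, and only finitely many occur in each charge. Hence they are open and closed in the fixed locus, and we may write
$$Z_{\chi,w}=\sum_{\chi_m=\chi,\ w_m=w}\frac{q^{d(m)}}{e_m}\,c_m,\qquad c_m=e_m\sum_dq^{d-d(m)}\int[Y_{\chi,w,d}]_{F_m}.$$

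### 4.3. Separating the Components of $X^R$

We apply Theorem 1 with $K=X^R$ and $P=L_m|_{\bar X\setminus K}$.

Each isolated fixed point $p$ has an invariant affine neighbourhood $N_p$ meeting $K$ only in $p$. Shrink it until $L_m$ is equivariantly trivial and semi-invariant local coordinates give an étale map $N_p\to T_pX$. The preimage of $0$ is finite and invariant, so it is $\{p\}$. The model for $p$ is $\mathbb P^2$ with the trivial bundle and the weights $(a_p;\epsilon_1^p,\epsilon_2^p)$.

The Białynicki-Birula cell $N_C$ of a fixed curve is an open subset isomorphic to the total space of $\mathcal O(-n_C)$. This total space is the minimal resolution of $\mathbb C^2/\mu_{n_C}$, and its compactification is the model for $C$. On it we take the $T$-bundle of degree $m_C$. After passing to a finite cover of $T\times R$, we let the torus act with normal weight $\nu_C$ and bundle weight $a_C$. An equivariant line bundle on $N_C$ is determined by its degree and its weight along $C$, so the two bundles agree on $N_C$.

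Let $N$ be the disjoint union of these neighbourhoods, and $\bar X'$ the disjoint union of the models. Transplanting identifies the fixed subsheaves of each colength, so (a)–(c) hold.

By §3.2 and §4.1, every weight of $A$ or $A'$ restricts to a root of $T$, and so is nonzero. Theorem 1, (L1) and (3.1) now show that $c_m$ is the product of the corresponding series for the models.

For $\mathbb P^2$ the one-loop factor is $1$. By (L2), the series is $Z(a_p;\epsilon_1^p,\epsilon_2^p)$, and this specialization is well defined. This settles every case in which $X^R$ is finite.

The model for $C$ is such a case once we use its full two-dimensional torus. Its two fixed points then have weights
$$(a_C;\ \delta,\ \nu_C)\qquad\text{and}\qquad(a_C-m_C\delta;\ -\delta,\ \nu_C+n_C\delta).$$
The original torus corresponds to $\delta=0$, and its fixed locus in a given flux and charge is compact. By (L2), the product of the two flat functions is regular at $\delta=0$, and its value there is the series we need. We have proved:

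**Theorem 2.** *For every $G$, every $\Gamma$ and every $\chi:\Gamma\to T$,*
$$\boxed{Z_{\chi,w}=\sum_{\substack{m\in\Lambda^r\\\chi_m=\chi,\ w_m=w}}\frac{q^{d(m)}}{e_m}\prod_pZ(a_p;\epsilon_1^p,\epsilon_2^p)\prod_CZ_C}$$
*where*
$$\boxed{Z_C=\lim_{\delta\to0}Z(a_C;\delta,\nu_C)\,Z(a_C-m_C\delta;-\delta,\nu_C+n_C\delta).}$$
*All specializations and limits exist, coefficient by coefficient in $q$.*

## 5. Arbitrary Holonomy

In this section $R=\mathbb C^*$ and $\rho:\Gamma\to G$ is arbitrary. Let $T_0\subset T$ be a torus commuting with $\rho$. After conjugating $\rho$, we may take a maximal torus of its centralizer. Put $H=Z_G(T_0)$, a connected reductive group containing $T$ and $\rho(\Gamma)$.

### 5.1. Degenerating the Holonomy

A homomorphism $\Gamma\times\mathbb C^*\to H$ defines an $H$-bundle on
$$[\mathbb P^1/\Gamma]=[\Omega^\circ/(\Gamma\times\mathbb C^*)].$$
Let $Q_\rho$ come from $(\gamma,t)\mapsto\rho(\gamma)$. For $\lambda\in\Lambda$ and $\chi:\Gamma\to T$, let $Q_{\lambda,\chi}$ come from $(\gamma,t)\mapsto\chi(\gamma)\lambda(t)$. Every $T$-bundle has this form, because $\Omega^\circ$ has trivial Picard group and only constant units.

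Call $(\lambda,\chi)$ a *degeneration* of $\rho$ if $Q_{\lambda,\chi}$ lies in the closure of $Q_\rho$ in the stack of $H$-bundles. We show that one always exists.

Let $\Gamma_0\subset\Gamma$ be the subgroup of scalars, and put $H_1=Z_H(\rho(\Gamma_0))^\circ$. Each $\gamma\in\Gamma$ preserves a line in $\mathbb C^2$. The stabilizer of that line acts faithfully on it, so it is cyclic, and it contains $\Gamma_0$. Its image under $\rho$ lies in a maximal torus of $H$, and hence in $H_1$. Therefore $\rho(\Gamma)\subset H_1$, and $\rho(\Gamma_0)$ is central in $H_1$.

The group $\Gamma/\Gamma_0$ thus acts on the flag variety of $H_1$, and it acts faithfully on $\mathbb P^1$. This gives a form of the flag variety over the field $\mathbb C(\mathbb P^1)^\Gamma$, twisted by a torsor under the adjoint group of $H_1$. By the theorems of Tsen and Steinberg [22], every torsor under a connected linear group over this field is trivial.

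So there is a $\Gamma$-equivariant rational map from $\mathbb P^1$ to the flag variety, and it extends to a morphism. This morphism reduces $Q_\rho$ to a Borel subgroup of $H_1$. After conjugation in $H$, that subgroup contains $T$. Conjugating the transition functions by a regular dominant cocharacter degenerates the bundle to its $T$-bundle, as required.

For example, suppose that $\Gamma\subset SL_2$ and that $\rho$ is the restriction of a homomorphism $SL_2\to H$. The Euler sequence then gives a degeneration with $\chi=1$ and $\lambda$ the image of the coroot.

### 5.2. The Sector $\rho$ as a Transverse Slice

Fix a degeneration $(\lambda,\chi)$, and apply §2.3 with $\sigma=\chi$. The subtorus $S\subset T\times\mathbb C^*$ is given by
$$a=a_0+\lambda\epsilon,\qquad a_0\in\operatorname{Lie}T_0.$$

For a $\Gamma$-module $\eta$, put
$$h_k(\eta)=\dim\big(\eta\otimes\det\otimes\operatorname{Sym}^{k-2}\mathbb C^2\big)^\Gamma,$$
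with $h_k=0$ for $k<2$. This is the dimension of $\big(\eta\otimes H^1(\mathbb P^1,\mathcal O(-k))\big)^\Gamma$. The space $\mathcal V$ therefore has Euler class
$$e_{\mathcal V}(a,\epsilon)=\prod_{\alpha\text{ root of }H}\big(\alpha(a)-\alpha(\lambda)\epsilon\big)^{h_{-\alpha(\lambda)}(\alpha\circ\chi)}.\tag{5.1}$$

Restriction to $\Omega^\circ$ maps $\mathcal V$ to the stack of $H$-bundles on $[\mathbb P^1/\Gamma]$, and sends $0$ to $Q_{\lambda,\chi}$. Its differential at $0$ is onto $H^1(\operatorname{ad}Q_{\lambda,\chi})$, because summands of nonnegative degree have no $H^1$. The map is thus smooth at $0$. Its image contains a neighbourhood of $Q_{\lambda,\chi}$, and hence contains $Q_\rho$.

Choose $v\in\mathcal V$ mapping to $Q_\rho$. The corresponding bundle $P_v$ on $[\Omega/\Gamma]$ is framed with holonomy $\chi$. Away from $D$, it is $S$-equivariantly isomorphic to $P_\rho$, on whose framing $S$ acts through $T_0$.

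Apply Theorem 1 with
$$X'=N=X,\quad K=E,\quad P=P_v,\quad P'=P_\rho,\quad F=\operatorname{res}^{-1}(v)_{\rm red},\quad F'=(M_\rho^S)_{\rm red}.$$
Condition (c) holds by §2.3.

Both $H^1(\Omega,\mathcal O(-\ell_\infty))$ and $H^1(\Omega^\circ,\mathcal O)$ have the basis $x^{-i}y^{-j}$ with $i,j\ge1$. Hence $\Theta'=\Theta_N$ and $A'=0$. Theorem 1 becomes
$$Y_\chi^\wedge\cong(Y_\rho\times A)^\wedge.\tag{5.2}$$

*The Weights of $A$*

The bundle $\operatorname{ad}P_v$ has an equivariant filtration whose associated graded is $\operatorname{ad}P_0$. After twisting by $-D$, the graded pieces have only $H^1$. So the character of $\Theta$ does not depend on $v$.

We have $[A]=[\Theta]-[\Theta']$. For a weight $\beta$ of $T_0$ on $\mathfrak g$ and $k\in\mathbb Z$, the weight $\beta(a_0)+k\epsilon$ therefore occurs in $A$ with multiplicity
$$\mu(\beta,k)=\sum_{\alpha|_{T_0}=\beta}h_{k-\alpha(\lambda)}(\alpha\circ\chi)-h_k(\mathfrak g_\beta).\tag{5.3}$$
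Here $\alpha$ runs over the weights of $T$ on $\mathfrak g$, with zero counted $\operatorname{rank}G$ times, and $\Gamma$ acts on $\mathfrak g_\beta$ through $\rho$. These integers are nonnegative, and almost all vanish.

Write $A=A^0\oplus A^{\rm mov}$, with $A^0$ the zero weight space. Since $\Theta'$ has no zero weight, taking fixed points in (3.2) identifies the completion of $\mathcal V$ at $v$ with that of $A^0$ at $0$. On the fixed schemes in (5.2), the map $\operatorname{res}$ is then the projection to $A^0$.

*The Shift of the Charge*

Corresponding fixed sheaves agree on $X$, so they have the same $w$. To compare their charges, compute $\int\operatorname{ch}_2$ by localization for $\mathbb C^*\subset S$. The contributions from $X$ agree. The divisor $D$ contributes zero for the framing $\rho$. For the framing $\chi$ it contributes
$$\frac1{|\Gamma|}\int_{\ell_\infty}\frac{\iota(\lambda,\lambda)\epsilon^2/2}{c_1(\mathcal O(1))-\epsilon}=-\frac{\iota(\lambda,\lambda)}{2|\Gamma|}.$$
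Hence
$$d_\chi=d_\rho+\frac{(\lambda,\lambda)}{2|\Gamma|}.\tag{5.4}$$

### 5.3. The Residue

Let $Y=Y_{\chi,w,d_\chi}$ and $Y'=Y_{\rho,w,d_\rho}$. Work equivariantly for $T\times\mathbb C^*$. By (L2), $[Y]$ comes from a class on $Y^S$ whose denominators are nonzero on $\operatorname{Lie}S$. Push this class forward by the proper map $\operatorname{res}$.

Since $\mathcal V$ is a vector space, the result is $f\cdot[\mathcal V]$, with $f$ regular at the generic point of $\operatorname{Lie}S$. Localizing further to $0\in\mathcal V$ gives
$$\operatorname{vol}(Y)=f/e_{\mathcal V}.\tag{5.5}$$

Now restrict to $S$, which acts trivially on $\mathcal V$. Apply the Gysin map $v^!$ of the point $v$. It commutes with proper pushforward, so
$$f|_{\operatorname{Lie}S}=\int v^![Y]_{Y^S}.$$

By (L1), we may replace $Y$ by the normal cone $\mathfrak c$ of its fixed scheme. Let $\mathfrak c'$ be the corresponding cone for $Y'$. By (5.2), over the formal neighbourhood of $v$ the cone $\mathfrak c$ is a constant family with fibre $\mathfrak c'\times A^{\rm mov}$. It is thus flat over $\mathcal V$ along that fibre. It is also pure-dimensional, so
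$$v^![\mathfrak c]=[\mathfrak c'\times A^{\rm mov}].$$
Applying (L1) again, we obtain
$$f|_{\operatorname{Lie}S}=\operatorname{vol}(Y')/e(A^{\rm mov}).$$
Together with (5.4) and (5.5), this proves:

**Theorem 3.** *Every $\rho:\Gamma\to G$ has a degeneration $(\lambda,\chi)$. For any degeneration, the coefficients of $e_{\mathcal V}Z_{\chi,w}$ are regular at the generic point of $a=a_0+\lambda\epsilon$, and*
$$\boxed{Z_{\rho,w}(a_0,\epsilon)=q^{-\frac{(\lambda,\lambda)}{2|\Gamma|}}\prod_{(\beta,k)\ne(0,0)}\big(\beta(a_0)+k\epsilon\big)^{\mu(\beta,k)}\ \Big[e_{\mathcal V}\,Z_{\chi,w}\Big]_{a=a_0+\lambda\epsilon}}$$
*with $e_{\mathcal V}$ given by (5.1), $\mu$ by (5.3), and $Z_{\chi,w}$ by Theorem 2.*

# Part III. The AGT Correspondence

## 6. Conformal Blocks, Central Charges and Checks

### 6.1. The AGT Formula on ALE Spaces

Let $G$ be simply laced, with Coxeter number $h$ and Weyl vector $\varrho$.

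By [6, Theorem 1.4.1], the localized equivariant intersection cohomology of the flat Uhlenbeck spaces is a Verma module over $\mathcal W_\kappa(\mathfrak g)$. Its level and highest weight are
$$\kappa=-h-\epsilon_2/\epsilon_1,\qquad a/\epsilon_1-\varrho.$$
The unit classes $\psi_d$ form a Whittaker vector. The first mode of the generator of spin $h$ sends $\psi_d$ to $\pm\epsilon_1^{-1}\epsilon_2^{1-h}\psi_{d-1}$, and all other positive modes of the generators annihilate $\psi_d$.

The Kac–Shapovalov form agrees with the Poincaré pairing up to a twist specified in [6]. We write $\langle\,|\,\rangle$ for the form with that twist removed. The irregular conformal block
$$\mathcal F(a;\epsilon_1,\epsilon_2)=\sum_dq^d\langle\psi_d|\psi_d\rangle$$
then equals $Z(a;\epsilon_1,\epsilon_2)$. We may therefore substitute $\mathcal F$ for $Z$ throughout Theorem 2.

*Types $D$ and $E$*

The central curve $C$ meets three other exceptional curves, so $\mathbb C^*$ fixes it pointwise. The three legs consist of curves $E_{s,j}$ with $1\le j<p_s$, numbered outwards. Here $(p_1,p_2,p_3)$ is $(2,2,n-2)$ for $D_n$ and $(2,3,n-3)$ for $E_n$.

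The symplectic form forces the two tangent weights at any fixed point to sum to $2\epsilon$. Thus $\nu_C=2\epsilon$. By induction along a leg, the outer fixed point of $E_{s,j}$ has weights $-2j\epsilon$ and $(2j+2)\epsilon$. With $u_{s,p_s}=0$, the bundle weights are
$$a_C=a+2u_C\epsilon,\qquad a_{s,j}=a+2\big((j+1)u_{s,j}-j\,u_{s,j+1}\big)\epsilon.$$

**Corollary 4.** *Let $G$ be simply laced. On the minimal resolution of any quotient surface singularity, $Z_{\chi,w}$ is the sum of products of blocks obtained by putting $Z=\mathcal F$ in Theorem 2. On an ALE space of type $D$ or $E$ it reads*
$$\boxed{\begin{aligned}Z_{\chi,w}=\sum_{\chi_m=\chi,\ w_m=w}\frac{q^{d(m)}}{e_m}&\prod_{s=1}^3\prod_{j=1}^{p_s-1}\mathcal F\big(a_{s,j};-2j\epsilon,(2j+2)\epsilon\big)\\&\times\lim_{\delta\to0}\mathcal F(a_C;\delta,2\epsilon)\,\mathcal F(a_C-m_C\delta;-\delta,2\epsilon+2\delta).\end{aligned}}$$
*Every other holonomy sector is a residue of such a sum, by Theorem 3.*

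The legs carry $\mathcal W$-algebras at the levels $\kappa+h=(j+1)/j$. The central curve carries two blocks in the classical limit, whose divergences cancel.

*The Central Charge*

A single block has central charge
$$\operatorname{rank}G+h\dim G\,\frac{(\epsilon_1+\epsilon_2)^2}{\epsilon_1\epsilon_2}.$$
For $\Gamma\subset SL_2$, sum this over all the blocks in a product. The sum of the tangent weights is the same at every fixed point, and $\int_X1=1/(|\Gamma|\epsilon_1\epsilon_2)$. Localization on $X$ gives
$$\boxed{c=(r+1)\operatorname{rank}G+\frac{h\dim G}{|\Gamma|}\,\frac{(\epsilon_1+\epsilon_2)^2}{\epsilon_1\epsilon_2}.}$$
For $\Gamma=\mathbb Z_k$ and $G$ of type $A$ or $D$, these are the central charges found from M-theory in [1, §6.2].

### 6.2. Two Checks

Take $G=SL_2$, let $\Gamma\subset SL_2$ be nontrivial, and let $\rho$ be the inclusion. Choose $T_0=1$, $\lambda=\alpha^\vee$ and $\chi=1$. Put $x=\alpha(a)$.

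By the Clebsch–Gordan rule, (5.3) is $1$ for $k=0,2$ and vanishes otherwise. Theorem 3 becomes
$$Z_\rho=q^{-1/|\Gamma|}\,2\epsilon\,\big[(2\epsilon-x)Z_{\chi=1}\big]_{x=2\epsilon}.\tag{6.1}$$

Put $s=\epsilon_1+\epsilon_2$ and $\Pi=((s+\epsilon_1)^2-x^2)((s+\epsilon_2)^2-x^2)$. The flat function [3] begins
$$\epsilon_1\epsilon_2\log Z=\frac{2q}{s^2-x^2}-\frac{(7s^2+5x^2+2\epsilon_1\epsilon_2)\,q^2}{(s^2-x^2)^2\,\Pi}+O(q^3).$$

*The Lowest Charge*

Nonzero fluxes with trivial holonomy have charge at least $2$. Theorem 2 therefore gives
$$Z_{\chi=1}=1+\frac{2q}{|\Gamma|\epsilon^2(4\epsilon^2-x^2)}+O(q^2).$$
By (6.1), the leading term of $Z_\rho$ is $q^{1-1/|\Gamma|}/(|\Gamma|\epsilon^2)$. Its coefficient is the volume of $X$. This agrees with Kronheimer and Nakajima [14], who showed that this moduli space is $X$ itself.

*The Next Charge for $\Gamma=\mathbb Z_2$*

Here $\rho$ is central, so both theorems compute $Z_\rho$. Set $\epsilon=1$ and $y=2-x$.

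In the $q^2$ coefficient of $Z_{\chi=1}$, the zero flux has polar part
$$\tfrac1{16}(y^{-4}-y^{-3}+y^{-2})-\tfrac1{128}y^{-1}.$$
The flux $u=\alpha^\vee$ is regular at $y=0$. The flux $u=-\alpha^\vee$ contributes $-1/(xy^4(4-x)^3)$, whose polar part is
$$-\tfrac1{16}(y^{-4}-y^{-3}+y^{-2})+\tfrac3{64}y^{-1}.$$
The three higher poles cancel, as Theorem 3 requires. Formula (6.1) then gives $2\cdot\frac5{128}=\frac5{64}$ for the coefficient of $q^{3/2}$ in $Z_\rho$.

Theorem 2 computes the same coefficient directly from the fluxes $u=\pm\alpha^\vee/2$. It gives $g(x)+g(-x)$, where
$$g(x)=\frac1{x^2(x+2)(x+4)}+\frac4{x^3(x+4)^2}.$$
The value at $x=0$ is $2\big(\frac7{128}-\frac1{64}\big)=\frac5{64}$, in agreement.
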